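\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}{Definition}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\begin{document}
\title[A short proof of the vanishing viscosity limit]{A Short Proof of the Vanishing Viscosity Limit for Compressible Flow with Degenerate Viscosities and Vacuum}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Geng, Li and Zhu on the three-dimensional isentropic Navier-Stokes equations with viscosities proportional to $\epsilon\rho^\delta$, $\delta>1$: for large data with vacuum, regular solutions exist for a time independent of $\epsilon$ and converge to the regular solution of the Euler equations. When $\sqrt\epsilon\,\rho^{\frac{\delta-1}{2}}$ is taken as an unknown, the viscous and inviscid flows solve one system, in which $\epsilon$ does not appear. A single $H^2$ inequality for the difference of two states then gives existence, uniqueness, the uniform $H^3$ bound, continuity in time and classical regularity. The rate of convergence in $H^s$, $1\le s<3$, is $\epsilon^{\frac{3-s}{2}}$. The supplementary assertion of the original theorem, on the convergence of the density itself, is proved for $\gamma\le3$ and shown to be false for $\gamma>3$.
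\end{abstract}

\maketitle

\section{Introduction}

This paper concerns the limit $\epsilon\to0$ in the isentropic compressible Navier-Stokes system on $\R^3$,
\begin{equation}\label{NS}
\begin{cases}
\rho_t+\dv(\rho u)=0,\\[3pt]
(\rho u)_t+\dv(\rho u\otimes u)+\nabla P=\dv\mathbb T,
\end{cases}
\end{equation}
under the initial and far field conditions
\begin{equation}\label{IC}
(\rho,u)|_{t=0}=(\rho_0,u_0),\qquad (\rho,u)\to(0,0)\quad\text{as }|x|\to\infty .
\end{equation}
Here $\rho\ge0$ is the density and $u$ the velocity. The pressure and the viscous stress are
\[
P=A\rho^\gamma,\qquad \mathbb T=\epsilon\rho^\delta\,\mathbb S(\nabla u),\qquad
\mathbb S(M)=\alpha(M+M^\top)+\beta(\tr M)\mathbb I_3,
\]
and we always assume
\[
A>0,\quad \gamma>1,\quad\delta>1,\quad\alpha>0,\quad 2\alpha+3\beta\ge0,\quad 0\le\epsilon\le1 .
\]
The case $\epsilon=0$ is the Euler system.

We write $|f|_p$ for the norm of $L^p(\R^3)$. The norm and inner product of $H^s(\R^3)$, defined with the Fourier weight $(1+|\xi|^2)^s$, are $\|f\|_s$ and $\ip fg_s$. For matrices, $(\nabla u)_{ij}=\partial_ju_i$, $(\dv M)_i=\sum_j\partial_jM_{ij}$ and $M:M'=\sum_{i,j}M_{ij}M'_{ij}$. We also set
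\[
a=\frac{\delta-1}2,\qquad b=\frac{\gamma-1}2,\qquad \kappa=\frac{\sqrt{A\gamma}}b,\qquad D_t=\partial_t+u\cdot\nabla .
\]

\subsection{Existence results in the presence of vacuum}\ \\

Makino-Ukai-Kawashima \cite{MUK} solved the Euler equations with vacuum, locally in time, by symmetrizing them in terms of the sound speed. For constant viscosities, Cho-Choe-Kim \cite{CCK} obtained local strong solutions under a compatibility condition on the data. For $1<\delta\le\min\{3,\frac{\gamma+1}2\}$, Li-Pan-Zhu \cite{LPZ} constructed regular solutions by means of the unknown $\rho^a$ and the dissipation $|\rho^a\nabla^4u|_2^2$. Xin-Zhu \cite{XZ} found global solutions with small density and expanding velocity. Li-Yu \cite{LY} treated two viscosity coefficients with different exponents.

\subsection{Earlier work on the vanishing viscosity limit}\ \\

For regular solutions with vacuum, the local-in-time limit was justified by Ding-Zhu \cite{DZ} for $\delta=1$, by Geng-Li-Zhu \cite{GLZ} for $\delta>1$, and by Chen-Chen-Zhu \cite{CCZ} for $0<\delta<1$. Global-in-time results for expanding flows are due to Geng-Li-Zhu \cite{GLZ2} and Bresch-Zhang-Zhu \cite{BZZ}.

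Our subject is the result of \cite{GLZ}. Its proof linearizes the equations, adds an artificial viscosity, and estimates the derivatives order by order while tracking fractional powers of $\epsilon$. It then removes the artificial viscosity by compactness and runs a Picard iteration. Further energy estimates are needed for $u_t$ and for the convergence rates. The constructions in \cite{LPZ,LY} follow the same scheme, and we know of no shorter proof. Here these estimates are replaced by one lemma, Lemma \ref{key}, and the solution is obtained as the limit of one Cauchy sequence. No existence theory for linear or nonlinear PDE is used.

\subsection{A formulation without $\epsilon$ and main results}\ \\

Put
\begin{equation}\label{var}
h=\sqrt\epsilon\,\rho^a,\qquad c=\kappa\rho^b,\qquad U=(h,c,u),\qquad m=h\nabla u .
\end{equation}
The letter $m$ is only an abbreviation. Define two constant linear maps on matrices by
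\[
\Lambda M=\alpha M+(\alpha+\beta)(\tr M)\mathbb I_3,\qquad \Gamma M=\frac\delta a\,\mathbb S(M)-\Lambda M .
\]
Since $\alpha+\beta\ge\alpha/3$, we have $\Lambda M:M\ge\alpha|M|^2$. Since $\dv\Lambda\nabla u=\dv\mathbb S(\nabla u)$, the viscous force per unit mass is
\begin{equation}\label{V}
V(U):=h\dv\Lambda m+(\Gamma m)\nabla h
=h^2\dv\mathbb S(\nabla u)+\frac\delta a\,h\,\mathbb S(\nabla u)\nabla h .
\end{equation}
As we check in Section 4, system \eqref{NS} becomes
\begin{equation}\label{sys}
U_t=F(U):=E(U)+\big(-a\tr m,\ 0,\ V(U)\big),
\end{equation}
where
\[
E(U)=-u\cdot\nabla U-b\,\big(0,\ c\dv u,\ c\nabla c\big).
\]
Now $\epsilon$ enters only through the initial value of $h$, and the Euler flows are the solutions with $h=0$.

For $\epsilon>0$ the following definition is that of \cite{GLZ}. For $\epsilon=0$ it includes the solutions of \cite{MUK}.

\begin{definition}[\textbf{Regular solution}]\label{def}
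A distributional solution $(\rho,u)$ of \eqref{NS}--\eqref{IC} is regular on $[0,T]$ if
\begin{itemize}
\item[(A)] $\rho\ge0$, and $\sqrt\epsilon\,\rho^a$ and $\rho^b$ belong to $C([0,T];H^3)$;
\item[(B)] $u\in C([0,T];H^s)\cap L^\infty(0,T;H^3)$ for all $s<3$, and $\sqrt\epsilon\,\rho^a\nabla^4u\in L^2(0,T;L^2)$;
\item[(C)] $u_t+u\cdot\nabla u=0$ where $\rho=0$.
\end{itemize}
In {\rm(C)} it is understood that $u_t$ is locally integrable and that equality holds almost everywhere.
\end{definition}

\begin{theorem}[\textbf{Uniform Regularity}]\label{T1}
Assume that
\begin{equation}\label{data}
\rho_0\ge0,\qquad (\rho_0^a,\rho_0^b,u_0)\in H^3 .
\end{equation}
There are $T_*>0$ and $C$, depending only on $A,\alpha,\beta,\gamma,\delta$ and the norms in \eqref{data}, such that for every $\epsilon\in[0,1]$ problem \eqref{NS}--\eqref{IC} has exactly one regular solution $(\rho^\epsilon,u^\epsilon)$ on $[0,T_*]$. For $\epsilon\in(0,1]$ it has the following properties, in which we drop the superscript.
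\begin{itemize}
\item[(i)] $u\in C([0,T_*];H^3)$ and
\begin{equation}\label{unif}
\sup_{[0,T_*]}\Big(\|\rho^b\|_3^2+\|\rho^a\|_2^2+\epsilon\|\rho^a\|_3^2+\|u\|_3^2\Big)
+\epsilon\int_0^{T_*}|\rho^a\nabla^4u|_2^2\,dt\le C .
\end{equation}
\item[(ii)] If $\min\{\delta,\gamma\}\le3$, the solution is classical for $t>0$: the functions $\rho$, $\rho_t$, $\nabla\rho$, $u$, $\nabla u$, $u_t$, $\dv\mathbb T$ are continuous on $(0,T_*]\times\R^3$.
\item[(iii)] If
\begin{equation}\label{exp}
\min\{\delta,\gamma\}\le5/3,\quad\text{or}\quad\delta\in\{2,3\},\quad\text{or}\quad\gamma\in\{2,3\},
\end{equation}
then $\rho\in C([0,T_*];H^3)$ and $\rho_t\in C([0,T_*];H^2)$.
\end{itemize}
\end{theorem}

\begin{theorem}[\textbf{Inviscid Limit}]\label{T2}
Assume \eqref{data}. For $1\le s\le3$ and $\epsilon\in(0,1]$,
\begin{equation}\label{rate}
\sup_{[0,T_*]}\Big(\|(\rho^\epsilon)^b-(\rho^0)^b\|_s+\|u^\epsilon-u^0\|_s\Big)\le C\epsilon^{\frac{3-s}2},
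\end{equation}
with $C$ independent of $\epsilon$. In particular the rate is $\epsilon$ in $H^1$ and $\sqrt\epsilon$ in $H^2$, and there is convergence in $H^s$ for all $s<3$. If \eqref{exp} holds and $\gamma\le3$, then also
\begin{equation}\label{raterho}
\sup_{[0,T_*]}\|\rho^\epsilon-\rho^0\|_s\le C\epsilon^{\frac{3-s}2}.
\end{equation}
\end{theorem}

\begin{remark}
These statements contain Theorems {\rm1.2} and {\rm1.3} of \cite{GLZ} (numbered as in the arXiv version), with one correction. There, convergence of $\rho^\epsilon$ itself in every $H^s$, $s<3$, together with the rates in $H^1$ and $H^2$, is asserted under \eqref{exp} alone. Proposition {\rm\ref{counter}} shows that this assertion is false whenever $\gamma>3$. So the condition $\gamma\le3$ for \eqref{raterho} is necessary.
\end{remark}

\begin{remark}
The hypothesis $\min\{\delta,\gamma\}\le3$ of \cite{GLZ} is needed only for classical regularity, as Li-Yu \cite{LY} also note for their system. For $2<s<3$, the bound proved in \cite{GLZ} is $\epsilon^{1-s/3}$ for the norm, that is, $\epsilon^{2(1-s/3)}$ for its square. It is implied by \eqref{rate}.
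\end{remark}

\begin{remark}
The unknowns $\rho^b$ and $\rho^a$ come from \cite{MUK} and \cite{LPZ}. They were combined in \cite{GLZ}, whose estimates already carry the weight $\sqrt\epsilon$ on $\nabla^3\rho^a$ and $\rho^a\nabla^4u$. Our general devices are also classical. We use Friedrichs' Fourier truncation \cite{BCD}, with a Cauchy argument as in \cite{FMRR}. We deduce regularity from stability by comparing a solution with its translates, as is done for scalar conservation laws \cite{Kr} and nonlinear semigroups \cite{Br}. What we add is the form \eqref{sys}, the inequality \eqref{main}, and the observation that this inequality suffices.
\end{remark}

Section 2 collects elementary tools. Section 3 solves \eqref{sys}. Section 4 returns to $(\rho,u)$ and proves Theorem \ref{T1}. Section 5 contains the proof of Theorem \ref{T2} and the counterexample.

\section{Preliminaries}

We use the Sobolev embeddings and interpolation between the spaces $H^s$ without comment. The next lemma is standard (cf.\ \cite{Ma}).

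\begin{lemma}
The following inequalities hold in $\R^3$:
\begin{align}
\|fg\|_k&\le C\|f\|_2\|g\|_k, &&k=0,1,2,\label{prod}\\
|\partial^\zeta(fg)-f\partial^\zeta g|_2&\le C\|f\|_3\|g\|_{k-1}, &&|\zeta|\le k,\quad k=1,2,3.\label{comm}
\end{align}
Moreover, for $f,v,w\in H^3$ and $k=1,2$,
\begin{equation}\label{skew}
\big|\ip{f\partial_jv}{w}_k+\ip{v}{f\partial_jw}_k\big|\le C\|f\|_3\|v\|_k\|w\|_k .
\end{equation}
\end{lemma}

\begin{proof}
By density we may take smooth functions. After applying Leibniz' rule, every term in \eqref{prod} and \eqref{comm} is a product of type $H^2\cdot L^2$ or $H^1\cdot H^1$. It is bounded in $L^2$ because $H^2\subset L^\infty$ and $H^1\subset L^4$.

Next, $\ip vw_k$ is a linear combination of the integrals $\int\partial^\zeta v\,\partial^\zeta w$ with $|\zeta|\le k$. Up to commutators bounded by \eqref{comm}, each contributes to \eqref{skew} the term
$\int f\partial_j(\partial^\zeta v\,\partial^\zeta w)=-\int\partial_jf\,\partial^\zeta v\,\partial^\zeta w$, and $|\nabla f|_\infty\le C\|f\|_3$.
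\end{proof}

We also recall a consequence of the chain rule and the Gagliardo-Nirenberg inequality (cf.\ \cite{Ma}). If $G\in C^3(\R)$ and $G(0)=0$, then
\begin{equation}\label{compo}
f\mapsto G(f)\ \text{is continuous on }H^3,\qquad \|G(f)\|_3\le C(G,|f|_\infty)\|f\|_3 .
\end{equation}

The second lemma is the method of characteristics. Let $u$ and $\nabla u$ be continuous and bounded on $[0,T]\times\R^3$. Let $X(t,x)$ be the flow of $u$, and write $f^X(t,x)=f(t,X(t,x))$. The Jacobian $J=\det\nabla X=\exp\int_0^t(\dv u)^X$ is bounded above and away from zero. For $f\in L^1_{loc}$ we read $D_tf$ as the distribution $f_t+\dv(fu)-f\dv u$.

\begin{lemma}\label{flow}
For $f,r\in L^1_{loc}$, we have $D_tf=r$ if and only if $\partial_tf^X=r^X$. In particular, for continuous $g$ and $p>0$,
\begin{equation}\label{char}
D_tg+pg\dv u=0\quad\Longleftrightarrow\quad g^X=g(0,\cdot)\,J^{-p},
\end{equation}
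and for $f\in C([0,T];L^2)$ with $D_tf\in L^1(0,T;L^2)$,
\begin{equation}\label{tr}
|f(t)|_2\le C|f(0)|_2+C\int_0^t|D_tf|_2 ,
\end{equation}
where $C$ depends only on $T\sup|\nabla u|$.
\end{lemma}

\begin{proof}
The map $(t,x)\mapsto(t,X)$ is a $C^1$ diffeomorphism, and $\iint fD_t\psi=\iint Jf^X\partial_t\psi^X$ for $\psi\in C_c^1$. So $D_tf=r$ is equivalent to $\partial_t(Jf^X)=J(r+f\dv u)^X$. Since $J_t=J(\dv u)^X$, this is equivalent to $\partial_tf^X=r^X$. Integration in $t$ gives \eqref{char} and \eqref{tr}.
\end{proof}

\section{Uniform Regularity}

In this section $h$ and $c$ are independent functions of arbitrary sign. We fix $R>0$, and $C$ denotes constants depending only on $R,\alpha,\beta,\gamma,\delta$. By \eqref{prod}, the polynomial map $F$ is locally Lipschitz from $H^2$ to $L^2$ (use also $H^1\cdot H^1\subset L^2$) and from $H^3$ to $H^1$. Moreover, for $\|U\|_3\le R$,
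\begin{equation}\label{Fb}
\|F(U)\|_2\le C(1+\|m\|_3),\qquad \|V(U)\|_1\le C\|h\|_2\|m\|_2\le C\|h\|_2^2 .
\end{equation}
A \emph{strong solution} on $[0,T]$ is a solution of \eqref{sys} with
\[
U\in C([0,T];H^2)\cap L^\infty(0,T;H^3),\qquad m\in L^2(0,T;H^3).
\]
Such a solution is weakly continuous in $H^3$, and $U_t\in L^2(0,T;H^2)$ by \eqref{Fb}.

\begin{theorem}\label{T3}
There is $T_*>0$, depending only on $R,\alpha,\beta,\gamma,\delta$, such that every $U_0$ with $\|U_0\|_3\le R/2$ is the initial value of exactly one strong solution on $[0,T_*]$. This solution belongs to $C([0,T_*];H^3)$, and
\begin{equation}\label{bounds}
\|U(t)\|_3\le R,\qquad \int_0^{T_*}\|m\|_3^2\,dt\le C,\qquad t\|U_t(t)\|_2^2\le C\qquad(0<t\le T_*).
\end{equation}
Any two of these solutions satisfy
\begin{equation}\label{stab}
\|U(t)-\tilde U(t)\|_2\le C\|U(t')-\tilde U(t')\|_2\qquad(0\le t'\le t\le T_*).
\end{equation}
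\end{theorem}

\subsection{The difference estimate}\ \\

Given two states $U$ and $\tilde U$, a bar denotes a difference: $\bar U=U-\tilde U$, $\bar m=m-\tilde m$, and so on. The dissipation will be measured by $\bar m$.

\begin{lemma}\label{key}
Let $\|U\|_3,\|\tilde U\|_3\le R$. Then
\begin{equation}\label{euler}
\big|\ip{E(U)-E(\tilde U)}{\bar U}_k\big|\le C\|\bar U\|_k^2,\qquad k=1,2 .
\end{equation}
If in addition $m,\tilde m\in H^3$, then
\begin{equation}\label{main}
\big|\ip{F(U)-F(\tilde U)}{\bar U}_2+\ip{\Lambda\bar m}{\bar m}_2\big|
\le\frac\alpha2\|\bar m\|_2^2+C\big(1+\|m\|_3+\|\tilde m\|_3\big)\|\bar U\|_2^2 .
\end{equation}
\end{lemma}

\begin{proof}
We have
\[
E(\tilde U)-E(U)=\big[u\cdot\nabla\bar U+b(0,c\dv\bar u,c\nabla\bar c)\big]
+\big[\bar u\cdot\nabla\tilde U+b(0,\bar c\dv\tilde u,\bar c\nabla\tilde c)\big].
\]
By \eqref{skew}, the $H^k$ product of the first bracket with $\bar U$ is $O(\|\bar U\|_k^2)$. By \eqref{prod}, the second bracket has $H^k$ norm $O(\|\bar U\|_k)$. This proves \eqref{euler}.

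The remaining part of $\ip{F(U)-F(\tilde U)}{\bar U}_2$ is $I_1+I_2+I_3$, where
\begin{align*}
I_1&=-a\ip{\tr\bar m}{\bar h}_2+\ip{\bar h\dv\Lambda\tilde m+(\Gamma\bar m)\nabla\tilde h}{\bar u}_2,\\
I_2&=\ip{h\dv\Lambda\bar m}{\bar u}_2,\qquad\quad I_3=\ip{(\Gamma m)\nabla\bar h}{\bar u}_2 .
\end{align*}
Let
\[
Q=\|\bar m\|_2\|\bar U\|_2+\big(1+\|m\|_3+\|\tilde m\|_3\big)\|\bar U\|_2^2 .
\]
Since $H^2$ is an algebra, $I_1=O(Q)$. In $I_2$ and $I_3$ we move the derivative onto $\bar u$, and then use
\[
h\nabla\bar u=\bar m-\bar h\nabla\tilde u,\qquad \|\bar h\nabla\tilde u\|_2\le C\|\bar U\|_2 .
\]
Thus \eqref{skew} with $f=h$ gives
\[
I_2=-\ip{\Lambda\bar m}{h\nabla\bar u}_2+O(Q)=-\ip{\Lambda\bar m}{\bar m}_2+O(Q).
\]
Likewise \eqref{skew} with $f=(\Gamma m)_{ij}=h(\Gamma\nabla u)_{ij}$ gives
\[
I_3=-\ip{\bar h}{(\Gamma\nabla u):(h\nabla\bar u)}_2+O(Q)=O(Q).
\]
Young's inequality, applied to the first term of $Q$, yields \eqref{main}.
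\end{proof}

\subsection{The a priori estimate}\ \\

Because $F$ commutes with translations, Lemma \ref{key} already contains the estimate in $H^3$.

\begin{lemma}\label{apriori}
There is $K=K(R,\alpha,\beta,\gamma,\delta)>0$ such that every $U\in\bigcap_sH^s$ with $\|U\|_3\le R$ satisfies
\[
2\ip{F(U)}U_3+\frac\alpha2\|m\|_3^2\le K .
\]
\end{lemma}

\begin{proof}
Take $\tilde U=U(\cdot+\tau e_j)$ in \eqref{main}, divide by $\tau^2$, and let $\tau\to0$. Since $\ip{\Lambda\bar m}{\bar m}_2\ge\alpha\|\bar m\|_2^2$, we get
\[
\ip{\partial_jF(U)}{\partial_jU}_2+\frac\alpha2\|\partial_jm\|_2^2\le C(1+\|m\|_3),\qquad j=1,2,3 .
\]
The choice $\tilde U=0$ gives the same inequality without $\partial_j$. The sum of the four inequalities is $\ip{F(U)}U_3+\frac\alpha2\|m\|_3^2\le C(1+\|m\|_3)$. Young's inequality finishes the proof.
\end{proof}

\subsection{Proof of Theorem \ref{T3}}\ \\

Set $T_*=R^2/(2K)$.

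\underline{Step 1}: existence. For $N\ge1$, let $\Pi_N$ be the Fourier projection onto $\{|\xi|\le N\}$. The problem
\[
U^N_t=\Pi_NF(U^N),\qquad U^N(0)=\Pi_NU_0
\]
is an ordinary differential equation with locally Lipschitz right side in $\Pi_NL^2$, where all Sobolev norms are equivalent. Put $m^N=h^N\nabla u^N$. As long as $\|U^N\|_3\le R$ and $t\le T_*$, Lemma \ref{apriori} gives
\begin{equation}\label{gal}
\|U^N(t)\|_3^2+\frac\alpha2\int_0^t\|m^N\|_3^2\le\frac{R^2}4+Kt\le\frac34R^2 .
\end{equation}
Hence $U^N$ exists and satisfies \eqref{gal} on all of $[0,T_*]$.

Let $M\ge N$ and $\bar U=U^M-U^N$. Since $\Pi_M\bar U=\bar U$,
\[
\frac12\frac d{dt}\|\bar U\|_2^2=\ip{F(U^M)-F(U^N)}{\bar U}_2+\ip{F(U^N)}{(1-\Pi_N)\bar U}_2 .
\]
Both $\|(1-\Pi_N)\bar U\|_2$ and $\|\bar U(0)\|_2$ are at most $2R/N$. By \eqref{main} and \eqref{Fb},
\[
\frac d{dt}\|\bar U\|_2^2\le C\big(1+\|m^M\|_3+\|m^N\|_3\big)\big(\|\bar U\|_2^2+N^{-1}\big).
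\]
Gronwall's inequality and \eqref{gal} give $\|\bar U\|_2^2\le C/N$. So $U^N$ converges in $C([0,T_*];H^2)$ to some $U$. Then $\Pi_NF(U^N)\to F(U)$ and $m^N\to m$ in $C([0,T_*];L^2)$. By \eqref{gal} and weak lower semicontinuity, $U$ is a strong solution and satisfies the first two bounds in \eqref{bounds}.

\underline{Step 2}: stability and uniqueness. For two strong solutions bounded by $R$ in $H^3$, \eqref{main} gives, for almost every $t$,
\[
\frac d{dt}\|\bar U\|_2^2\le C\big(1+\|m\|_3+\|\tilde m\|_3\big)\|\bar U\|_2^2 .
\]
This proves \eqref{stab}. As $R$ is arbitrary, it also proves uniqueness of strong solutions on any interval.

\underline{Step 3}: continuity in $H^3$. Let $\tilde U(t,x)=U(t,x+\tau e_j)$. Then $\|\bar U\|_2\le|\tau|R$ and $\|\bar m\|_2\le|\tau|\|m\|_3$. Since \eqref{main} is a two-sided bound,
\[
\Big|\frac d{dt}\|\bar U\|_2^2\Big|\le C\tau^2\big(1+\|m\|_3^2\big).
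\]
Integrate over $[t',t]$, divide by $\tau^2$ and let $\tau\to0$:
\[
\Big|\,\|\partial_jU(t)\|_2^2-\|\partial_jU(t')\|_2^2\,\Big|\le C\int_{t'}^t\big(1+\|m\|_3^2\big).
\]
Thus $\|U(t)\|_3$ is continuous. Together with weak continuity, this gives $U\in C([0,T_*];H^3)$. Consequently $U_t=F(U)\in C([0,T_*];H^1)$.

\underline{Step 4}: the bound for $U_t$. Let $0<t<t+\tau\le T_*$. Apply Step 2 to $U$ and its time translate, and integrate the square of \eqref{stab} over $t'\in(0,t)$. With \eqref{Fb} we obtain
\begin{align*}
t\|U(t+\tau)-U(t)\|_2^2&\le C\int_0^t\|U(t'+\tau)-U(t')\|_2^2\,dt'\\
&\le C\tau^2\int_0^{T_*}\|U_t\|_2^2\le C\tau^2 .
\end{align*}
The difference quotients converge to $U_t(t)$ in $H^1$ as $\tau\to0$. Lower semicontinuity gives $t\|U_t(t)\|_2^2\le C$, first for $t<T_*$ and then for $t=T_*$. \qed

\section{Proof of Theorem \ref{T1}}

Choose $R>2\|(\rho_0^a,\kappa\rho_0^b,u_0)\|_3$. For $\epsilon\in[0,1]$, let $U^\epsilon=(h^\epsilon,c^\epsilon,u^\epsilon)$ be the solution given by Theorem \ref{T3} with initial value
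\[
U_0^\epsilon=(\sqrt\epsilon\,\rho_0^a,\ \kappa\rho_0^b,\ u_0).
\]
Neither $T_*$ nor the constants in that theorem depend on $\epsilon$.

\underline{Step 1}: existence and uniqueness. We show that \eqref{var} identifies the regular solutions of \eqref{NS}--\eqref{IC} with the strong solutions of \eqref{sys} starting from $U_0^\epsilon$. In both classes $u$ and $\nabla u$ are continuous and bounded, so Lemma \ref{flow} applies. By \eqref{prod} and \eqref{comm},
\begin{equation}\label{equiv}
\|m\|_2+|\nabla^3m-h\nabla^4u|_2\le C\|h\|_3\|u\|_3 .
\end{equation}
So $m\in L^2(0,T_*;H^3)$ if and only if $h\nabla^4u\in L^2(0,T_*;L^2)$.

For a regular solution, \eqref{char} gives $\rho^X=\rho_0/J$. Taking powers and using \eqref{char} again, we obtain the equations for $h$ and $c$ in \eqref{sys}. Conversely, given the strong solution, define $\rho$ by $\rho^X=\rho_0/J$. By \eqref{char}, $\rho$ solves the continuity equation and \eqref{var} holds. Conditions (A), (B) and the far field condition then follow from Theorem \ref{T3} and \eqref{equiv}.

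It remains to compare the equations for $u$. In both cases $u\in W^{1,1}_{loc}$ in $(t,x)$, while $\rho$ and $\rho u$ are bounded. We may therefore test the continuity equation with $u_i\psi$, $\psi\in C_c^\infty$, which gives
\[
(\rho u)_t+\dv(\rho u\otimes u)=\rho D_tu .
\]
The functions $P$ and $\epsilon\rho^\delta=\rho h^2$ are constant multiples of $c^{2+1/b}$ and $h^{2+1/a}$. Hence they are $C^1$ in $x$, with gradients $b\rho c\nabla c$ and $\frac\delta a\rho h\nabla h$. By \eqref{V}, $\dv\mathbb T=\rho V(U)$. The momentum equation thus reads
\[
\rho\,\big(D_tu+bc\nabla c-V(U)\big)=0\quad\text{almost everywhere}.
\]
Where $\rho=0$, the bracket reduces to $D_tu$. So the momentum equation and (C) together are equivalent to the equation for $u$ in \eqref{sys}. Existence and uniqueness now follow from Theorem \ref{T3}.

\underline{Step 2}: the uniform estimate. Since $h^0=0$, \eqref{stab} gives
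\begin{equation}\label{hsmall}
\|h^\epsilon(t)\|_2\le\|U^\epsilon(t)-U^0(t)\|_2\le C\|U_0^\epsilon-U_0^0\|_2\le C\sqrt\epsilon .
\end{equation}
This is the bound for $\|\rho^a\|_2$ in \eqref{unif}. The other terms are bounded by \eqref{bounds} and \eqref{equiv}.

\underline{Step 3}: classical regularity. By \eqref{sys}, $h_t,c_t\in C([0,T_*];H^2)$, so $h$ and $c$ are $C^1$ in $(t,x)$. If $\epsilon>0$ and $\min\{\delta,\gamma\}\le3$, then $\rho$ is a constant multiple of $h^q$ or $c^q$ with $q\ge1$. Hence $\rho$ is $C^1$.

Next, $u_t$ is continuous in $H^1$, and locally bounded in $H^2$ on $(0,T_*]$ by \eqref{bounds}. By interpolation $u_t\in C((0,T_*];H^{7/4})$, so $u_t$ is continuous on $(0,T_*]\times\R^3$. The same then holds for $\dv\mathbb T=\rho(D_tu+bc\nabla c)$. This proves (ii).

Under \eqref{exp} we can take $q\in\{1,2\}\cup[3,\infty)$. Then $y\mapsto y^q$ extends from $[0,\infty)$ to a $C^3$ function on $\R$. By \eqref{compo}, $\rho\in C([0,T_*];H^3)$, and so $\rho_t=-\dv(\rho u)\in C([0,T_*];H^2)$. This proves (iii). \qed

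\section{Vanishing viscosity limit}

\subsection{Proof of Theorem \ref{T2}}\ \\

\underline{Step 1}: proof of \eqref{rate}. The function $Y=(0,c^\epsilon,u^\epsilon)$ satisfies $Y_t=E(Y)+(0,0,V(U^\epsilon))$, while $U^0_t=E(U^0)$. Their initial values agree. By \eqref{Fb} and \eqref{hsmall}, $\|V(U^\epsilon)\|_1\le C\epsilon$. Hence \eqref{euler} with $k=1$ gives
\[
\frac d{dt}\|Y-U^0\|_1^2\le C\|Y-U^0\|_1^2+C\epsilon^2 .
\]
Therefore $\|Y-U^0\|_1\le C\epsilon$. Interpolation with $\|Y-U^0\|_3\le2R$ proves \eqref{rate}.

\underline{Step 2}: comparison of two densities. Assume now \eqref{exp} and $\gamma\le3$, that is, $b\le1$. Consider two regular solutions on $[0,T_*]$, possibly with different viscosities and data. Suppose that $\rho,\tilde\rho\in C([0,T_*];H^3)$ and that $W=(c,u)$ and $\tilde W$ are bounded by $R$ in $H^3$. We claim that for $k=1,2$,
\begin{equation}\label{dens}
\|\bar\rho(t)\|_k\le C\|\bar\rho(0)\|_k+C\Big(1+\int_0^t\big(\|\rho\|_3+\|\tilde\rho\|_3\big)\Big)\sup_{[0,T_*]}\|\bar W\|_k .
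\end{equation}
For $(g,p)=(\rho,1)$ and for $(g,p)=(c,b)$ we have
\[
D_t\bar g+pg\dv\bar u=-\bar u\cdot\nabla\tilde g-p\bar g\dv\tilde u .
\]
Apply $\partial^\zeta$ with $|\zeta|\le k$. By \eqref{prod} and \eqref{comm},
\[
D_t\partial^\zeta\bar g+pg\dv\partial^\zeta\bar u=r_g,\qquad
|r_g|_2\le C\|\bar g\|_k+C\big(\|g\|_3+\|\tilde g\|_3\big)\|\bar u\|_k .
\]
The function $z=\rho^{1-b}/(b\kappa)$ is bounded (and constant if $b=1$). It satisfies $bcz=\rho$ and $z^X=z(0,\cdot)J^{b-1}$. Computing along the flow by Lemma \ref{flow}, we find that the terms with $\dv\partial^\zeta\bar u$ cancel in the combination
\[
D_t\big(\partial^\zeta\bar\rho-z\,\partial^\zeta\bar c\big)=r_\rho-zr_c+(1-b)z\,(\dv u)\,\partial^\zeta\bar c .
\]
Now \eqref{tr}, summation over $\zeta$ and Gronwall's inequality give \eqref{dens}.

\underline{Step 3}: proof of \eqref{raterho}. Let $\epsilon>0$. As in Lemma \ref{apriori}, use \eqref{dens} with $k=2$ to compare $(\rho^\epsilon,u^\epsilon)$ with the zero solution and with its own translates in $x$. This gives
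\[
\|\rho^\epsilon(t)\|_3\le C\|\rho_0\|_3+C+C\int_0^t\|\rho^\epsilon\|_3 .
\]
Hence $\|\rho^\epsilon(t)\|_3\le C$ uniformly in $\epsilon$. For $0<\epsilon'<\epsilon$, \eqref{dens} with $k=1$ and \eqref{rate} then give $\|\rho^\epsilon-\rho^{\epsilon'}\|_1\le C\epsilon$. By \eqref{rate} with $s=2$, $\rho^{\epsilon'}\to\rho^0$ uniformly as $\epsilon'\to0$. Therefore $\|\rho^0\|_3\le C$ and $\|\rho^\epsilon-\rho^0\|_1\le C\epsilon$. Interpolation yields \eqref{raterho}. \qed

\subsection{The density when $\gamma>3$}\ \\

The proofs of both theorems are complete. This last subsection only explains the restriction on $\gamma$ in \eqref{raterho}. If $\gamma>3$, then $2+1/b<3$. Under \eqref{exp} we have $\rho^\epsilon(t)\in H^3$ for $\epsilon>0$. For $2+1/b<s<3$, the data below therefore give $\|\rho^\epsilon(t)-\rho^0(t)\|_s=\infty$ for all $\epsilon\in(0,1]$ and $t\in(0,T_*]$.

\begin{proposition}\label{counter}
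Let $\gamma>3$ and $s>2+1/b$. There are data satisfying \eqref{data} for every $\delta>1$ such that the Euler density $\rho^0(t)$ is not in $H^s$ for any $t\in(0,T_*]$.
\end{proposition}

\begin{proof}
We superpose disjoint oscillating pieces, a familiar device in ill-posedness proofs (see, e.g., \cite{BL}). Fix $\eta\in(0,1)$ so small that $\sigma:=2+\eta+(1+2\eta)/b<s$. Let $\chi(x)=\exp(-1/(1-|x|^2))$ for $|x|<1$, and $\chi=0$ elsewhere. Let $B_n$ be the unit ball centered at $4ne_2$, and set
\begin{gather*}
\chi_n=\chi(\cdot-4ne_2),\qquad \lambda_n=2^n,\qquad r_n=\lambda_n^{-(1+2\eta)/b},\\
\rho_0=\sum_{n\ge1}r_n\chi_n,\qquad u_0=\sum_{n\ge1}\lambda_n^{-3-\eta}\chi_n\sin(\lambda_nx_1)\,e_1 .
\end{gather*}
Then $u_0$ and all positive powers of $\rho_0$ lie in $H^3$.

Let $(\rho,u)$ be the Euler solution. By \eqref{char} and $D_tu=-bc\nabla c$, a particle starting outside the balls has zero density and stays at rest. So the restriction of the solution to one ball $B_n$, extended by zero, is again a solution, with $\|(c,u)\|_3\le R$. We work with this restriction and drop the index on $\lambda_n,r_n$. All constants are independent of $n$.

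By \eqref{char}, $\rho\le Cr$ and $c\le Cr^b$. By \eqref{euler} with $k=1$ and $\tilde U=0$,
\[
\|c\|_1\le C(r^b+\lambda^{-2-\eta})\le Cr^b .
\]
Then \eqref{tr} gives $|u|_2\le C(\lambda^{-3-\eta}+r^{2b})\le C\lambda^{-2-\eta}$.

Consider $I(t)=\int\rho\cos(\lambda x_1)\,dx$. The Euler equations give
\begin{gather*}
I(0)=O(r\lambda^{-3}),\qquad I'(0)=-r\lambda^{-2-\eta}\int\chi^2\sin^2(\lambda x_1)\,dx,\\
I''=-\lambda^2\int(\rho u_1^2+P)\cos(\lambda x_1)\,dx .
\end{gather*}
The term $\rho u_1^2$ contributes $O(r\lambda^{-2-2\eta})$ to $I''$. The pressure is a multiple of $c^{2+q}$ with $q=1/b$. For $\nu>0$ let $c_\nu=c+\nu$. An integration by parts shows that
\[
q\int c_\nu^{q-1}|\partial_1c|^3=-2\int c_\nu^q\,|\partial_1c|\,\partial_1^2c .
\]
Together with the chain rule, this gives
\[
\big|\partial_1^3(c_\nu^{2+q})\big|_1\le C|c_\nu|_\infty^{1+q}|\partial_1^3c|_1+C|c_\nu|_\infty^q|\partial_1c|_2|\partial_1^2c|_2 .
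\]
As $c$ is supported in a unit ball, the limit of the right side as $\nu\to0$ is at most $Cr^{1+b}$. Integrate by parts three times in $\int(c_\nu^{2+q}-\nu^{2+q})\cos(\lambda x_1)$ and let $\nu\to0$. We find that $P$ contributes $O(\lambda^{-1}r^{1+b})=O(r\lambda^{-2-2\eta})$ to $I''$.

Since $r\lambda^{-2-\eta}=\lambda^{-\sigma}$, Taylor's formula yields
\[
\lambda^\sigma I(t)\to-\frac t2\int\chi^2\ne0\qquad(n\to\infty)
\]
for each $t\in(0,T_*]$. Suppose that the full density $\rho^0(t)$ were in $H^s$. Take $\psi\in C_c^\infty(\{|x|<2\})$ equal to $1$ on the unit ball. Then
\[
|I(t)|\le\|\rho^0(t)\|_s\,\|\psi\cos(\lambda x_1)\|_{-s}\le C\lambda^{-s},
\]
which is impossible because $s>\sigma$.
\end{proof}

\begin{remark}
The $H^1$ and $H^2$ rates for the density cannot be retained under \eqref{exp} alone either. By \eqref{unif} and \eqref{compo}, $\|\rho^\epsilon\|_3\le C\epsilon^{-1/2}$. If $|\nabla^k(\rho^\epsilon-\rho^0)|_2\le C\epsilon^{(3-k)/2}$ held for $k=1$ or for $k=2$, then the choice $\epsilon=N^{-4/3}$ would give
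\[
|(1-\Pi_N)\rho^0|_2\le CN^{-3}\epsilon^{-1/2}+CN^{-k}\epsilon^{(3-k)/2}\le CN^{-7/3}.
\]
Hence $\rho^0(t)\in H^s$ for all $s<7/3$. For $\gamma>7$ this contradicts Proposition {\rm\ref{counter}}. We make no claim about these two rates, taken separately, when $3<\gamma\le7$.
\end{remark}

\begin{thebibliography}{99}

\bibitem{BCD} H. Bahouri, J.-Y. Chemin and R. Danchin, \emph{Fourier Analysis and Nonlinear Partial Differential Equations}, Springer, 2011.

\bibitem{BL} J. Bourgain and D. Li, Strong ill-posedness of the incompressible Euler equation in borderline Sobolev spaces, \emph{Invent. Math.} \textbf{201} (2015), 97--157.

\bibitem{BZZ} D. Bresch, J. Zhang and S. Zhu, Global regular solutions and inviscid limit for the multidimensional degenerate compressible Navier-Stokes equations with large initial mass, arXiv:2612.26286.

\bibitem{Br} H. Brezis, \emph{Op\'erateurs maximaux monotones et semi-groupes de contractions dans les espaces de Hilbert}, North-Holland, 1973.

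\bibitem{CCZ} G. Chen, G.-Q. G. Chen and S. Zhu, Vanishing viscosity limit of the three-dimensional barotropic compressible Navier-Stokes equations with degenerate viscosities and far-field vacuum, \emph{Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire} \textbf{39} (2022), 121--170.

\bibitem{CCK} Y. Cho, H. J. Choe and H. Kim, Unique solvability of the initial boundary value problems for compressible viscous fluids, \emph{J. Math. Pures Appl.} \textbf{83} (2004), 243--275.

\bibitem{DZ} M. Ding and S. Zhu, Vanishing viscosity limit of the Navier-Stokes equations to the Euler equations for compressible fluid flow with far field vacuum, \emph{J. Math. Pures Appl.} \textbf{107} (2017), 288--314.

\bibitem{FMRR} C. L. Fefferman, D. S. McCormick, J. C. Robinson and J. L. Rodrigo, Higher order commutator estimates and local existence for the non-resistive MHD equations and related models, \emph{J. Funct. Anal.} \textbf{267} (2014), 1035--1056.

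\bibitem{GLZ} Y. Geng, Y. Li and S. Zhu, Vanishing viscosity limit of the Navier-Stokes equations to the Euler equations for compressible fluid flow with vacuum, \emph{Arch. Ration. Mech. Anal.} \textbf{234} (2019), 727--775; arXiv:1808.09605.

\bibitem{GLZ2} Y. Geng, Y. Li and S. Zhu, On the global-in-time inviscid limit of the 3D isentropic compressible Navier-Stokes equations with degenerate viscosities and vacuum, arXiv:1911.09022.

\bibitem{Kr} S. N. Kru\v zkov, First order quasilinear equations in several independent variables, \emph{Mat. Sb.} \textbf{81} (1970), 228--255.

\bibitem{LPZ} Y. Li, R. Pan and S. Zhu, On classical solutions for viscous polytropic fluids with degenerate viscosities and vacuum, \emph{Arch. Ration. Mech. Anal.} \textbf{234} (2019), 1281--1334; arXiv:1503.05644.

\bibitem{LY} Y. Li and S. Yu, Local classical solutions to Navier-Stokes equations with degenerate viscosities and vacuum, arXiv:2409.18137.

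\bibitem{Ma} A. Majda, \emph{Compressible Fluid Flow and Systems of Conservation Laws in Several Space Variables}, Springer, 1984.

\bibitem{MUK} T. Makino, S. Ukai and S. Kawashima, Sur la solution \`a support compact de l'\'equation d'Euler compressible, \emph{Japan J. Appl. Math.} \textbf{3} (1986), 249--257.

\bibitem{XZ} Z. Xin and S. Zhu, Global well-posedness of regular solutions to the three-dimensional isentropic compressible Navier-Stokes equations with degenerate viscosities and vacuum, \emph{Adv. Math.} \textbf{393} (2021), 108072; arXiv:1806.02383.

\end{thebibliography}
\end{document}
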